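\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\Arc}{\mathcal{A}}
\newcommand{\Curve}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Conjugate points and the exponential map on the space of whips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\section{Introduction}

In this paper we determine the exact regularity of the Riemannian exponential map for the inextensible string (the whip), and we show that conjugate points are dense along every nonconstant geodesic. The setting is that of Preston~\cite{P2}. Our curves lie in the plane $\R^2=\mathbb{C}$ until Appendix~\ref{appendix}, where we treat $\R^N$.

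After odd reflection through its fixed end, a whip is a family of odd unit-speed curves $\eta(t)\colon[-1,1]\to\R^2$ satisfying
\begin{equation}\label{whip}
\eta_{tt}=(\sigma\eta_s)_s,\qquad \sigma_{ss}-|\eta_{ss}|^2\sigma=-|\eta_{st}|^2,\qquad \sigma(t,\pm1)=0 .
\end{equation}
Let $\Curve^m$ be the space of odd curves $\gamma$ with
$$\sum_{j=0}^m\int_{-1}^1(1-s^2)^j|\gamma^{(j)}(s)|^2\,ds<\infty,$$
and let $\Arc^m$ be the set of those with $|\gamma'|\equiv1$. Then \eqref{whip} is the geodesic equation of the weak metric $\int_{-1}^1|\xi|^2\,ds$ on $\Arc^m$. For $m\ge3$ it has a unique local solution with $\eta(0)=\gamma\in\Arc^{m+1}$ and $\eta_t(0)=w\in T_\gamma\Arc^m$; see \cite{P1}. The reduced exponential map $\exp_\gamma(w)=\eta(1)$ is defined on the set $\Omega\subset T_\gamma\Arc^m$ of velocities whose geodesic reaches time $1$.

The main result of \cite{P2} (Theorems 4.1 and 4.2 there) is that $\exp_\gamma\colon\Omega\to\Arc^m$ is differentiable but not $C^1$. The negative half is proved at $w=0$ for the straight arc, by finding conjugate points at arbitrarily short times along a rigidly rotating rod. Preston describes early conjugate points and the failure to minimize length as features of all geodesics, but his argument separates variables and applies only to the rod.

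Later work has mostly concerned existence of solutions, or other metrics. Iguchi and Takayama~\cite{IT1,IT2} proved well-posedness of the linearized and nonlinear problems, allowing gravity and obtaining strong continuity in time; they treat closed strings in \cite{IT3}. \c{S}eng\"ul and Vorotnikov~\cite{SV} constructed generalized solutions. Preston--Saxton~\cite{PS} and Bauer--Michor--M\"uller~\cite{BMM} studied stronger Sobolev metrics. To our knowledge the results of \cite{P2} on the exponential map, conjugate points and distance have not been improved.

In Section~\ref{spheresection} we rewrite \eqref{whip} as a nondegenerate wave equation on the sphere $S^4$, where the weighted spaces become ordinary Sobolev spaces. A similar identification, with radial functions on a disc, is due to Takayama~\cite{Tak}.

In Section~\ref{expsection} we prove that, for every $\gamma$ and every $m\ge3$, the map $\exp_\gamma$ \emph{is} $C^1$ on $\Omega\setminus\{0\}$ and fails to be $C^1$ at $0$ (Theorem~\ref{regularity}). Nothing better holds anywhere: the differential is not uniformly continuous on any open set.

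Section~\ref{conjsection} contains our main result, Theorem~\ref{dense}. Along \emph{every} nonconstant geodesic there is a dense set of times $T$ for which a nonzero Jacobi field vanishes at $0$ and $T$, and the range of $(d\exp_\gamma)_{Tw}$ is not dense. The proof uses an almost holomorphic Weyl function in which the time $T$ serves as the spectral parameter. The differential inequality for it is in the spirit of the spectral averaging of Combes--Hislop--Mourre~\cite{CHM}, and the final trace argument is modeled on the theory of generalized eigenfunctions~\cite{Ber}.

These Jacobi fields are weak solutions, lying in every Sobolev space of negative order. For a strong metric, the differential of the exponential map has nondense range exactly when it has a kernel~\cite{Gro,BEPT}. In Section~\ref{energysection} we show that this fails for whips, so that weak Jacobi fields cannot be avoided: along a certain smooth geodesic, Jacobi fields of finite energy give no conjugate points on a whole interval of times (Theorem~\ref{gap}). We do not determine the best regularity between these two results.

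In Section~\ref{distsection} we compute the Riemannian distance, which is shown to be positive in \cite[Proposition 4.3]{P2}. It equals the flat $L^2$ distance, and consequently no nonconstant path minimizes length (Theorem~\ref{distance}). Appendix~\ref{appendix} extends Theorems~\ref{regularity}, \ref{dense} and \ref{distance} to $\R^N$ for $N\ge3$ and $m\ge4$.

\section{The geodesic equation on the four-sphere}\label{spheresection}

Regard $s=\cos x$ as the height function on the unit sphere $S^4$, with $x$ the polar angle. On functions of $s$ the volume element is a constant multiple of $(1-s^2)\,ds$, and
$$|\nabla g|^2=(1-s^2)g'^2,\qquad Lg:=2g-\Delta g=-\big((1-s^2)g\big)''.$$
Let $H^r$ denote the even functions (or distributions) of $s$ in the Sobolev space of order $r$ on $S^4$. We write $(\cdot,\cdot)$ for the $L^2(S^4)$ pairing, extended \emph{bilinearly} to complex functions. Put
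$$\Lambda=L^{1/2},\qquad \|g\|_r=\|\Lambda^rg\|_0,\qquad Z^r=H^r\times H^{r-1}.$$
Normalizing the derivatives $P_{2j-1}'$ of the odd Legendre polynomials gives an orthonormal basis $e_j$ of $H^0$, with $\Lambda e_j=\lambda_je_j$ and $\lambda_j^2=2j(2j-1)$.

The polynomials $P_l^{(k)}$ are orthogonal for the weight $(1-s^2)^k$, with squared norm $\frac{2}{2l+1}\frac{(l+k)!}{(l-k)!}$. Hence $\partial_s$ is an isomorphism of $\Curve^m$ onto $H^{m-1}\otimes\R^2$. We use this to define $\Curve^r$ for all real $r$; the norm of $\Curve^0$ is that of the Riemannian metric. The angle $\theta$ defined by $\gamma'=e^{i\theta}$ identifies $\Arc^m$ with $H^{m-1}/2\pi\mathbb{Z}$, and this is the manifold structure of \cite[Theorem 2.2]{P2}. We always work in this chart.

With $\tau=\eta_s=e^{i\theta}$ and $\sigma=(1-s^2)a$, equation \eqref{whip} becomes
\begin{equation}\label{taueq}
\tau_{tt}=-L(a\tau).
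\end{equation}
We have
\begin{equation}\label{DB}
e^{-i\theta}Le^{i\theta}=D-iB,\qquad D=L+|\nabla\theta|^2,\qquad B=2\nabla\theta\cdot\nabla+\Delta\theta,
\end{equation}
where $D$ is symmetric and $B$ is antisymmetric. So \eqref{taueq} is equivalent to
\begin{equation}\label{thetaeq}
\theta_{tt}=a(u)\Delta\theta+f(u),\qquad a(u)=D^{-1}(v^2),\quad f(u)=2\nabla a(u)\cdot\nabla\theta,
\end{equation}
where $u=(\theta,v)=(\theta,\theta_t)$. We will use the standard product rule in dimension four:
\begin{equation}\label{product}
H^{r_1}\cdot H^{r_2}\subset H^r\quad\text{if}\quad r\le\min(r_1,r_2),\quad r<r_1+r_2-2,\quad r_1+r_2\ge0.
\end{equation}
From now on $m\ge3$ is an integer.

\begin{lemma}\label{tension}
For $\theta\in H^m$ and $1\le r\le m+\frac12$, the operator $D\colon H^r\to H^{r-2}$ is invertible. The maps
\begin{align*}
a&\colon Z^m\to H^{m+1/2}, & a'&\colon Z^m\to\mathcal{L}(Z^{m-1},H^{m-1/2}),\\
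f&\colon Z^m\to H^{m-1}, & f'&\colon Z^m\to\mathcal{L}(Z^{m-1},H^{m-2})
\end{align*}
are smooth, and Lipschitz on bounded sets. If $v\ne0$ then $\min a(u)>0$.
\end{lemma}

\begin{proof}
By \eqref{product}, both $v^2$ and $|\nabla\theta|^2$ lie in $H^{m-3/2}$, and multiplication by $|\nabla\theta|^2$ maps $H^{r-1/4}$ to $H^{r-2}$. Thus $D$ is a compact perturbation of $L$, and it is injective because $D\ge L$. That inequality also gives $\|D^{-1}g\|_1\le\|g\|_{-1}$, and interpolation then bounds $D^{-1}\colon H^{r-2}\to H^r$ uniformly for $\theta$ in a bounded set. Next,
$$a'(u)(\psi,\chi)=2D^{-1}(v\chi-a\nabla\theta\cdot\nabla\psi),$$
and $H^{m-1}\cdot H^{m-2}\subset H^{m-5/2}$. This gives the claims for $a$ and $a'$. Those for $f$ and $f'$ follow because $H^{m-1/2}$ multiplies $H^{m-1}$ and $H^{m-2}$, while $H^{m-3/2}\cdot H^{m-1}\subset H^{m-2}$. Positivity follows from the strong maximum principle, which applies since $|\nabla\theta|^2\in L^q$ for all $q<\infty$.
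\end{proof}

Existence and uniqueness in the next proposition are known~\cite{P1,IT2}. We need the dependence on the data, which we obtain by Kato's method~\cite{Kato}.

\begin{proposition}\label{flow}
Equation \eqref{thetaeq} defines a continuous local flow on $\{v\ne0\}\subset Z^m$. Let $u$ be a solution on $[0,T_0]$. Any two solutions $u^0,u^1$ with data near $u(0)$ satisfy
\begin{equation}\label{W}
u^1(t)-u^0(t)=W(t)\big(u^1(0)-u^0(0)\big),\qquad 0\le t\le T_0,
\end{equation}
where the operators $W(t)$ are uniformly bounded on $Z^{m-1}$ and strongly continuous in $(t,u^0(0),u^1(0))\in[0,T_0]\times Z^m\times Z^m$. When $u^0=u^1$, $W$ is the propagator of the linearized equation.
\end{proposition}

\begin{proof}
Consider first $\psi_{tt}=c\Delta\psi$, where $c(t)$ is bounded in $H^{m+1/2}$, Lipschitz in $t$ with values in $H^{m-1/2}\subset L^\infty$, and $\delta\le c\le1/\delta$. Let $k\in\{m-1,m,m+1\}$. Apply up to $k-1$ rotation fields to the equation, and use the usual energy. The commutators are sums of products of $j$ derivatives of $c$ with at most $k+1-j$ derivatives of $\psi$, where $1\le j\le k-1$. These lie in $H^{m+1/2-j}\cdot H^{j-1}\subset L^2$. So the propagator satisfies
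$$\|U_c(t,t')\|_{Z^k\to Z^k}\le C_0e^{C_1|t-t'|},$$
with $C_0$ depending only on $\delta$ and $m$. On $Z^m$ and $Z^{m-1}$, $U_c$ is strongly continuous in $(t,t')$, and also in $c$ under uniform convergence in $H^{m-1/2}$ with the above bounds fixed. Indeed it is enough to check this on data in $Z^{m+1}$, for which $(c-\tilde c)\Delta\psi$ is small in $H^{m-1}$.

Now take paths $u$ with given initial value, bounded by $R$ in $Z^m$, and $R'$-Lipschitz in $Z^{m-1}$. Send $u$ to the solution of $\tilde\theta_{tt}=a(u)\Delta\tilde\theta+f(u)$ with the same initial value. Choose $R$, then $R'$, then a short time interval. By Lemma~\ref{tension} and the linear estimate, this map preserves the set of such paths and contracts it in the $C(Z^{m-1})$ norm. We obtain a unique solution, continuous in $Z^m$, on a time interval which is locally uniform in the data. Its velocity never vanishes, since kinetic energy is conserved.

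The difference $\psi=\theta^1-\theta^0$ of two solutions satisfies
\begin{equation}\label{difference}
\psi_{tt}=a(u^1)\Delta\psi+\mathcal{B}(\psi,\psi_t),\qquad
\mathcal{B}=\int_0^1\big((\Delta\theta^0)\,a'(u^r)+f'(u^r)\big)\,dr,
\end{equation}
where $u^r=(1-r)u^0+ru^1$. The operator $\mathcal{B}\in\mathcal{L}(Z^{m-1},H^{m-2})$ depends continuously on $(u^0,u^1)\in Z^m\times Z^m$. Let $W$ be the propagator of the linear equation \eqref{difference}. It is bounded on $Z^{m-1}$, and \eqref{W} holds.

Suppose the data converge in $Z^m$. Then the solutions converge in $Z^{m-1}$, so the coefficients $a$ converge in $H^{m-1/2}$ and the propagators $U_a$ converge strongly. Since $f$ is Lipschitz on bounded sets, Duhamel's formula and Gronwall's inequality give convergence in $Z^m$. The same argument then gives the strong continuity of $W$. Finitely many such steps cover $[0,T_0]$.
\end{proof}

\section{Regularity of the reduced exponential map}\label{expsection}

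In the chart, $\exp_\gamma$ sends $v=\theta_t(0)\in H^{m-1}$ to $\theta(1)$. By rescaling time, $\exp_\gamma(tv)=\theta(t)$. In particular the derivative at $0$ in any direction $v$ is $v$, so that $(d\exp_\gamma)_0$ is the identity.

\begin{theorem}\label{regularity}
Let $m\ge3$ and $\gamma\in\Arc^{m+1}$. Then $\Omega_*=\Omega\setminus\{0\}$ is open, and the following hold.
\begin{enumerate}
\item[(a)] The map $\exp_\gamma$ is continuous from $\Omega_*$ to $\Arc^{m+1}$, and $C^1$ from $\Omega_*$ to $\Arc^m$.
\item[(b)] The differential of the second map is compact at every $w\in\Omega_*$. Hence $\|(d\exp_\gamma)_w-(d\exp_\gamma)_0\|\ge1$, and $\exp_\gamma$ is not $C^1$ at $0$.
\item[(c)] Neither $\exp_\gamma\colon\Omega_*\to\Arc^{m+1}$ nor $d\exp_\gamma\colon\Omega_*\to\mathcal{L}(H^{m-1})$ is uniformly continuous on any nonempty open set. In particular, as a map into $\Arc^m$, $\exp_\gamma$ is nowhere $C^{1,\alpha}$ for any $\alpha>0$.
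\end{enumerate}
\end{theorem}

\begin{proof}
Openness and continuity are contained in Proposition~\ref{flow}. Let $\iota\colon H^{m-1}\to Z^{m-1}$ be the compact map $y\mapsto(0,y)$. By \eqref{W}, $\exp_\gamma(v^1)-\exp_\gamma(v^0)$ is the first component of $W(1)\iota(v^1-v^0)$. Since $W(1)$ is bounded and strongly continuous, $W(1)\iota$ is compact and \emph{norm} continuous in $(v^0,v^1)$. This proves (a) and (b).

For (c), suppose one of the two maps is uniformly continuous on a neighborhood $O$ of $v\in\Omega_*$. Put $v_j=v+\rho\lambda_j^{1-m}e_j$ and $I=[1-\rho,1+\rho]$. For small $\rho>0$ we have $tv_j\in O$ for all $t\in I$, and Proposition~\ref{flow} applies to the corresponding solutions $\theta^j$ on $[0,1+\rho]$. Let $\psi^j=\theta^j-\theta$. Then $(\psi^j,\psi^j_t)$ is bounded in $Z^m$, and by \eqref{W} it tends to zero uniformly in $Z^{m-1}$. By \eqref{difference},
\begin{equation}\label{asymptotic}
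\psi^j_{tt}=-aL\psi^j+o(1)\quad\text{uniformly in }H^{m-2}.
\end{equation}

We use an elementary fact, seen by taking difference quotients. If Banach-valued functions $g_j$ tend to zero uniformly on $I$, and the $g_j'$ are equicontinuous up to a uniform $o(1)$, then $g_j'\to0$ uniformly.

If $\exp_\gamma$ is uniformly continuous on $O$, then $\theta^j(t)=\exp_\gamma(tv_j)$ is equicontinuous in $H^m$. Apply the fact to $\psi^j_t$ in $H^{m-2}$ and use \eqref{asymptotic}; we get $\psi^j\to0$ in $C(I;H^m)$. If instead $d\exp_\gamma$ is uniformly continuous on $O$, then $\theta^j_t(t)=(d\exp_\gamma)_{tv_j}v_j$ is equicontinuous in $H^{m-1}$, and we get $\psi^j_t\to0$ in $C(I;H^{m-1})$.

Now integrate $\frac{d}{dt}(\Lambda^{m-1}\psi^j_t,\Lambda^{m-1}\psi^j)$ over $I$. The boundary terms tend to zero. The commutator $[\Lambda^{m-2},a]\colon H^{m-2}\to H^0$ is compact, as one sees by approximating $a$ by smooth functions, and $L\psi^j\rightharpoonup0$ in $H^{m-2}$. So \eqref{asymptotic} gives
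$$\int_I\|\psi^j_t\|_{m-1}^2\,dt=\int_I(a\Lambda^m\psi^j,\Lambda^m\psi^j)\,dt+o(1).$$
In both cases, therefore, $(\psi^j,\psi^j_t)\to0$ in $L^2(I;Z^m)$. A subsequence tends to zero in $Z^m$ at some fixed time. Continuity of the backward flow then forces $v_j\to v$ in $H^{m-1}$ along this subsequence, contradicting $\|v_j-v\|_{m-1}=\rho$.
\end{proof}

By (b), the differential is not surjective at any $w\ne0$, simply because waves gain a derivative. The meaningful question about conjugate points is whether its range is dense.

\section{Conjugate points along an arbitrary geodesic}\label{conjsection}

Fix a nonconstant geodesic on $[0,T_0]$, with $\gamma\in\Arc^{m+1}$ and $w\in T_\gamma\Arc^m$. We will use only that
$$\theta\in C(H^3)\cap C^1(H^2),\qquad a\in C(H^{7/2})\cap C^1(H^{5/2}),\qquad a>0.$$
Implied constants may depend on the geodesic, but never on the parameters $n,j,T,\varepsilon$ introduced below.

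\subsection{The Jacobi equation}

For a Jacobi field $\xi$, write $\zeta=\xi_s=i\psi e^{i\theta}$. Linearizing \eqref{taueq} gives $\zeta_{tt}=-L(a\zeta+\phi\tau)$, where the real function $\phi$ is the variation of $a$. Define real functions $b$ and $p$ by $L^{-1}\zeta_t=(b+ip)e^{i\theta}$. By \eqref{DB}, this definition and the normal component of the equation read
\begin{equation}\label{bp}
Db+Bp=-\theta_t\psi,\qquad \psi_t=Dp-Bb,\qquad p_t=-a\psi-\theta_tb.
\end{equation}
Eliminating $b$, we obtain a system for $z=(p,\psi)$:
\begin{equation}\label{jacobi}
p_t=-a\psi-K^*p+V\psi,\qquad \psi_t=Gp+K\psi,
\end{equation}
where
$$G=D+BD^{-1}B,\qquad K=BD^{-1}\theta_t,\qquad V=\theta_tD^{-1}\theta_t.$$
Since $G$ and $V$ are symmetric, \eqref{jacobi} is Hamiltonian for the form
$$\omega(z,\tilde z)=(p,\tilde\psi)-(\tilde p,\psi),$$
which puts $Z^r$ and $Z^{1-r}$ in duality. A \emph{Jacobi field of class $\Curve^r$} is a solution $z\in C([0,T_0];Z^r)$ of \eqref{jacobi}; the corresponding $\xi$ is continuous in $\Curve^r$. The fields which define $d\exp_\gamma$ have $\psi\in C(H^2)\cap C^1(H^1)$, so they are of class $\Curve^3$.

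Let $\Pi$ be the orthogonal projection onto $H_n=\operatorname{span}(e_1,\dots,e_n)$. The \emph{truncated system} is the system on $H_n\times H_n$ obtained by applying $\Pi$ to the right sides of \eqref{jacobi}. It also preserves $\omega$. Write $a_n=\Pi a\Pi$ and $G_n=\Pi G\Pi$, as operators on $H_n$.

\begin{lemma}\label{linear}
We have $G\in C^1([0,T_0];\mathcal{L}(H^1,H^{-1}))$ and $(Gp,p)\asymp\|p\|_1^2$. For $-1\le r\le2$, the operator
$$\mathcal{R}(p,\psi)=\big(-K^*p+V\psi,\ (G-L)p+K\psi\big)$$
is bounded on $Z^r$, continuously in $t$. For the same $r$, the forward and backward propagators of the truncated system are bounded on $Z^r$ uniformly in $n$.
\end{lemma}

\begin{proof}
We have $(Bg,h)=\int\nabla\theta\cdot(h\nabla g-g\nabla h)$, while $\nabla\theta\in C^1(L^4)$ and $H^1\subset L^4$. So $B$, $D$ and $G$ are $C^1$ with values in $\mathcal{L}(H^1,H^{-1})$. By \eqref{DB},
$$(Gp,p)=\min_{b\text{ real}}\|(b+ip)e^{i\theta}\|_1^2\asymp\|p\|_1^2,$$
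since $e^{\pm i\theta}\in H^3$ multiplies $H^1$.

In the notation of \eqref{bp}, $\mathcal{R}z=(-\theta_tb,\,|\nabla\theta|^2p-Bb)$. If $z\in Z^2$, then \eqref{product} gives $Bp+\theta_t\psi\in H^{1/2}$, so $b\in H^{5/2}$. Using \eqref{product} again, $\mathcal{R}z\in Z^2$. Since $\omega(\mathcal{R}z,\tilde z)$ is symmetric in $z$ and $\tilde z$, duality gives the bound on $Z^{-1}$, and interpolation gives the rest.

For the truncated system use the energy $\mathcal{E}=\|a_n\psi\|_1^2+(aLp,Lp)$. To see that $\mathcal{E}\asymp\|z\|_{Z^2}^2$, put $g=a^{-1}a_n\psi$. Then $\psi$ is the orthogonal projection of $g$ onto $H_n$ for the weight $a$. Hence
$$\|\psi-\Pi g\|_1\le\lambda_n\|\psi-\Pi g\|_0\lesssim\lambda_n\|g-\Pi g\|_0\le\|g\|_1,$$
and so $\|\psi\|_1\lesssim\|a_n\psi\|_1$. In $d\mathcal{E}/dt$, the terms coming from $p_t=-a_n\psi$ and $\psi_t=Lp$ cancel. The terms containing $\mathcal{R}$ or $a_t\in H^{5/2}$ are $O(\mathcal{E})$. This bounds the propagators on $Z^2$. Because they preserve $\omega$, they are also bounded on $Z^{-1}$, and we interpolate.
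\end{proof}

\subsection{A Weyl function}

We would like to impose $\psi=0$ at the complex time $T+i\varepsilon$. The coefficients are not analytic in time, so we freeze the principal ones at $T$ and continue the frozen system. This leads to the boundary condition
\begin{equation}\label{bc}
\psi(T)=-iS\,p(T),
\end{equation}
where, for $0<T<T_0$ and $0<\varepsilon\le1$,
$$S=a_n^{-1/2}A\tanh(\varepsilon A)\,a_n^{-1/2},\qquad A=\big(a_n^{1/2}G_na_n^{1/2}\big)^{1/2},$$
with coefficients evaluated at $T$. The matrix $S$ is real, symmetric, positive, and $C^1$ in $(T,\varepsilon)$. Diagonalizing $A$ shows that
\begin{equation}\label{riccati}
\partial_\varepsilon S=G_n-Sa_nS
\end{equation}
and that, for real $g\in H_n$,
$$(Sg,g)=\min\Big\{\int_0^\varepsilon(a_n^{-1}\varphi',\varphi')+(G_n\varphi,\varphi)\,dr\ :\ \varphi\colon[0,\varepsilon]\to H_n,\ \varphi(0)=g\Big\}.$$
By Lemma~\ref{linear}, the integrand is comparable to $\|\varphi'\|_0^2+\|\varphi\|_1^2$, and its $T$-derivative is bounded by a multiple of itself. Therefore, as quadratic forms,
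\begin{equation}\label{Sbounds}
S\asymp\Lambda\tanh(\varepsilon\Lambda)\asymp\min(\varepsilon\Lambda^2,\Lambda),\qquad \pm\partial_TS\lesssim S.
\end{equation}

Let $z$ be a complex solution of the truncated system satisfying \eqref{bc}, and put $g=p(T)$. Conservation of $\omega(z,\bar z)$ gives
\begin{equation}\label{flux}
\im\big(p(0),\overline{\psi(0)}\big)=(Sg,\bar g).
\end{equation}
So $g\mapsto\psi(0)$ is injective, hence bijective, and we may define a matrix $M(T,\varepsilon)$ by $p(0)=M\psi(0)$. It is $C^1$. It is also symmetric, because $\omega$ vanishes on pairs of solutions satisfying \eqref{bc}. By \eqref{flux}, $Y=\im M$ is a positive real symmetric matrix. For $j\le n$ put
$$F_j=\lambda_j(Me_j,e_j),\qquad q_j=\im F_j>0.$$

\begin{lemma}\label{weyl}
We have
\begin{align}
|\partial_TF_j+i\partial_\varepsilon F_j|&\lesssim q_j,\label{dbar}\\
|F_j|\lesssim(q_j/\varepsilon)^{1/2}&\lesssim1/\varepsilon,\label{upper}\\
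q_j(T,1/\lambda_j)&\gtrsim1.\label{lower}
\end{align}
Moreover the solution satisfying \eqref{bc} and $\psi(0)=\lambda_j^{1/2}e_j$ has $\|\psi(T)\|_{-1}^2\lesssim\varepsilon q_j$.
\end{lemma}

\begin{proof}
Let $z$ be that solution, and drop the index from $F$ and $q$. By \eqref{flux}, $q=(Sg,\bar g)$. Split $g=g^\flat+g^\sharp$, where $g^\flat$ contains the modes with $\lambda_k\le1/\varepsilon$. Then \eqref{Sbounds} gives
\begin{equation}\label{four}
\varepsilon\|g^\flat\|_1^2+\|g^\sharp\|_{1/2}^2+\|Sg\|_{-1/2}^2+\varepsilon^{-1}\|Sg\|_{-1}^2\lesssim q,
\end{equation}
which contains the last assertion.

Propagate $z(T)=(g^\flat,0)+(g^\sharp,-iSg)$ back to time $0$. By Lemma~\ref{linear},
$$z(0)=z^\flat+z^\sharp,\qquad \|z^\flat\|_{Z^1}\lesssim(q/\varepsilon)^{1/2},\qquad\|z^\sharp\|_{Z^{1/2}}\lesssim q^{1/2}.$$
Thus $q\le|F|\le\|p(0)\|_{1/2}\lesssim(q/\varepsilon)^{1/2}$, which gives \eqref{upper}. Also
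$$1=(\psi(0),\lambda_j^{-1/2}e_j)\lesssim(q/\varepsilon\lambda_j)^{1/2}+q^{1/2},$$
which gives \eqref{lower}.

For \eqref{dbar}, let a dot denote a derivative in the parameters $(T,\varepsilon)$, with $t$ fixed. Then $\dot z$ is a solution with $\dot\psi(0)=0$, so
$$\dot F=\omega(\dot z,z)|_{t=0}=\omega(\dot z,z)|_{t=T}=-(g,\dot\psi+iS\dot p)|_{t=T}.$$
Differentiating \eqref{bc} turns this into
$$\dot F=i(\dot Sg,g)+\dot T\,\big[(p,\psi_t)-(\psi,p_t)\big]_{t=T}.$$
By \eqref{jacobi}, \eqref{bc} and \eqref{riccati}, the bracket equals
$$(\partial_\varepsilon S\,g,g)-2i(Sg,K^*g)+(VSg,Sg).$$
The terms containing $\partial_\varepsilon S$ therefore cancel in
$$\partial_TF+i\partial_\varepsilon F=i(\partial_TS\,g,g)-2i(Sg,K^*g)+(VSg,Sg).$$
The first term on the right is $O(q)$ by \eqref{Sbounds}. By Lemma~\ref{linear}, $K^*$ is bounded on $H^1$ and $H^{1/2}$, and $V$ maps $H^{-1/2}$ to $H^{1/2}$. So the other two terms are bounded by a multiple of
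$$\|Sg\|_{-1}\|g^\flat\|_1+\|Sg\|_{-1/2}\|g^\sharp\|_{1/2}+\|Sg\|_{-1/2}^2,$$
which is $O(q)$ by \eqref{four}.
\end{proof}

The estimate \eqref{dbar} lets us carry the lower bound \eqref{lower} down to $\varepsilon=0$, after averaging in $T$.

\begin{lemma}\label{average}
Let $\chi$ be the square of a nonzero real function in $C_c^\infty(0,T_0)$, and put $Q_j(\varepsilon)=\int\chi(T)q_j(T,\varepsilon)\,dT$. Then $Q_j(\varepsilon)\lesssim1$. There is also an index $k$, independent of $n$, such that $Q_k(\varepsilon)\gtrsim1$ whenever $n\ge k$ and $\varepsilon\le1/\lambda_k$. Here $k$ and the constants depend on $\chi$.
\end{lemma}

\begin{proof}
Let $\Phi(\varepsilon)=\int(\chi+i\varepsilon\chi')F_j\,dT$. Integration by parts gives
$$\Phi'(\varepsilon)=\int\varepsilon\chi''F_j\,dT-i\int(\chi+i\varepsilon\chi')(\partial_TF_j+i\partial_\varepsilon F_j)\,dT.$$
So $|\Phi'|\lesssim1+Q_j$, by \eqref{dbar} and \eqref{upper}. Since $\chi'^2\lesssim\chi$, \eqref{upper} also gives
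$$|\im\Phi-Q_j|\le\varepsilon\int|\chi'F_j|\,dT\lesssim\min\{1,(\varepsilon Q_j)^{1/2}\}.$$
Thus $|\Phi'|\lesssim1+|\Phi|$, and $|\Phi(1)|\lesssim1$. By Gronwall's inequality $\Phi$, $\Phi'$ and $Q_j$ are uniformly bounded. It follows that $|Q_j(\varepsilon)-Q_j(1/\lambda_j)|\lesssim\lambda_j^{-1/2}$ for $\varepsilon\le1/\lambda_j$. By \eqref{lower}, any sufficiently large $k$ will do.
\end{proof}

\subsection{Density of conjugate points}

\begin{theorem}\label{dense}
Let $m\ge3$, $\gamma\in\Arc^{m+1}$ and $0\ne w\in T_\gamma\Arc^m$, and suppose the geodesic $\eta(t)=\exp_\gamma(tw)$ exists on $[0,T_0]$. For every $T$ in a dense subset of $(0,T_0)$ the following hold.
\begin{enumerate}
\item[(a)] There is a nonzero Jacobi field $\xi$, of class $\Curve^{-\delta}$ for every $\delta>0$, with $\xi(0)=\xi(T)=0$.
\item[(b)] The range of $(d\exp_\gamma)_{Tw}\colon T_\gamma\Arc^m\to T_{\eta(T)}\Arc^m$ lies in a closed hyperplane.
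\end{enumerate}
\end{theorem}

\begin{proof}
Fix $\chi$ and $k$ as in Lemma~\ref{average}. It suffices to find such a $T$ in the support of $\chi$. Take $n$ large and $\varepsilon=1/n$. The numbers $c_j=\lambda_j^{-1}\log^{-2}(1+\lambda_j)$ are summable, since $\lambda_j\asymp j$. By Lemma~\ref{average},
$$\int\chi\Big(1+\sum_{j\le n}c_jq_j\Big)dT\lesssim1\lesssim\int\chi q_k\,dT.$$
Hence there is $T_n\in\operatorname{supp}\chi$ at which
\begin{equation}\label{select}
1+\sum_{j\le n}c_jq_j\lesssim q_k.
\end{equation}

Let $z$ be the solution satisfying \eqref{bc} at $T_n$, with $\psi(0)=y:=\lambda_k^{1/2}e_k$. Then $z^n=(p^n,\psi^n)=q_k^{-1}\im z$ is a real solution of the truncated system, and
$$\psi^n(0)=0,\qquad p^n(0)=Yy/q_k,\qquad(p^n(0),y)=1.$$
The Cauchy--Schwarz inequality for $Y$ gives $(p^n(0),e_j)^2\le q_j/(\lambda_jq_k)$. So \eqref{select} and Lemma~\ref{weyl} yield
$$\sum_{j\le n}\frac{(p^n(0),e_j)^2}{\log^2(1+\lambda_j)}\lesssim1,\qquad\|\psi^n(T_n)\|_{-1}^2\lesssim\frac{\varepsilon}{q_k}\lesssim\frac1n.$$

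By Lemma~\ref{linear}, $z^n$ is bounded in $C(Z^{-\delta})\cap C^1(Z^{-1-\delta})$ for each $\delta\in(0,1]$. By the Arzel\`a--Ascoli theorem, along a subsequence $T_n\to T$ and $z^n\to z^\infty=(p,\psi)$ in every $C(Z^{-\delta})$. The limit solves \eqref{jacobi}, with $\psi(0)=\psi(T)=0$ and $(p(0),y)=1$. If $\psi$ vanished identically we would have $Lp=-(G-L)p$. Lemma~\ref{linear} would then give first $p\in H^1$ and next $p=0$, which is false. This proves (a).

Passing to the limit in $\|z^n(0)\|_{Z^{-1}}\lesssim\|z^n(T_n)\|_{Z^{-1}}$ shows that $p(T)\ne0$. Let $\tilde z$ be one of the Jacobi fields defining $d\exp_\gamma$, so that $\tilde\psi(0)=0$. Since $\tilde z\in C(Z^3)\cap C^1(Z^2)$, the function $\omega(z^\infty,\tilde z)$ is differentiable with derivative zero. It vanishes at $t=0$, so $(p(T),\tilde\psi(T))=0$. The vectors $\tilde\psi(T)$ form the range of $(d\exp_\gamma)_{Tw}$, and $p(T)$ is a nonzero continuous functional on $H^{m-1}$. This proves (b).
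\end{proof}

The hyperplane in (b) is closed even in the topology of $\Curve^{1+\delta}$. For the rotating rod, \eqref{jacobi} is diagonal in the basis $e_j$, and the times satisfying (a) form the countable set given by the computation in \cite[Theorem 4.2]{P2}. So one cannot expect more than a countable dense set in general.

\section{Jacobi fields of finite energy}\label{energysection}

We say that a Jacobi field has \emph{finite energy} if it is of class $\Curve^1$. Theorem~\ref{dense}(a) is false for such fields. The Dirichlet problem for a wave equation in one space dimension is governed by a circle map, as John~\cite{John} found, and an attracting periodic orbit of this map drives energy to high frequencies. This is the mechanism of internal wave attractors~\cite{CS,DWZ}. We borrow from that theory the idea of an escape function, which here is an explicit multiplier.

\begin{theorem}\label{gap}
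There are a smooth nonconstant geodesic and an open interval $I\subset(0,\infty)$ in its domain such that, for every $T\in I$, no nonzero Jacobi field of finite energy vanishes at both $0$ and $T$. In particular $(d\exp_\gamma)_{Tw}$ is injective for all $T\in I$, although its range fails to be dense for a dense set of $T\in I$.
\end{theorem}

\begin{proof}
Along a smooth geodesic, \eqref{jacobi} is the wave system $p_t=-a\psi$, $\psi_t=-\Delta p$, plus an operator mapping each $Z^r$ to $Z^{r+1}$. So it is well posed in every $Z^r$.

\emph{Step 1: a multiplier identity.} Let $\alpha,\beta,\mu$ be smooth functions of $(t,x)$, $\pi$-periodic in $x$, with $\alpha,\mu$ even and $\beta$ odd in $x$. Then $\alpha,\mu$ are smooth on $S^4$, and $\beta\partial_x$ is a smooth vector field, with divergence denoted $\diver\beta$. Put
$$J(t)=\int_{S^4}\tfrac12\alpha(a\psi^2+p_x^2)+\beta\psi p_x+\mu p\psi,\qquad h=\frac{\alpha a_t-\beta a_x}{2a}.$$
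Integration by parts gives, up to an error $O(\|z\|_{Z^1}\|z\|_{Z^0})$,
\begin{multline*}
J'=\int_{S^4}\big(\tfrac12\alpha_t+h+\tfrac12\diver\beta-\mu\big)a\psi^2\\
+\big(\tfrac12\alpha_t+\beta_x-\tfrac12\diver\beta+\mu\big)p_x^2+(\beta_t+a\alpha_x)\psi p_x .
\end{multline*}
Choosing $2\mu=h+\diver\beta-\beta_x$, we obtain
\begin{equation}\label{multiplier}
J'=\int_{S^4}\tfrac12P(a\psi^2+p_x^2)+Q\psi p_x+O(\|z\|_{Z^1}\|z\|_{Z^0}),
\end{equation}
where $P=\alpha_t+\beta_x+h$ and $Q=\beta_t+a\alpha_x$. By density this holds for all solutions of finite energy. The integrand is positive definite if $P>|Q|/\sqrt a$.

\emph{Step 2: the geodesic and the multiplier.} Let $\varphi=\cos2x+\frac35$ and $\nu=\sqrt{10}$, so that $\Delta\varphi=-\nu^2\varphi$. Take
$$\theta(0)=0,\qquad\theta_t(0)=\sqrt2\,(1+3\kappa\varphi).$$
For $\kappa=0$ this is a rotating rod with $a\equiv1$. For small $\kappa$ the solution exists on $[0,2]$. It is smooth, because smoothness persists as long as the $Z^3$ norm is bounded~\cite{P1}. Along the rod the linearized equation is $\psi_{tt}=\Delta\psi$, and the variation of $a$ is $2\sqrt2L^{-1}\psi_t$. So Proposition~\ref{flow}, with $m$ large, gives
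$$a=1+\kappa A+o(\kappa)\ \text{ in }C^1([0,2]\times S^4),\qquad A=\varphi(x)\cos\nu t.$$

Set $\alpha=\alpha_0+\kappa\alpha_1$ and $\beta=\beta_0+\kappa\beta_1$, where
$$\alpha_0=\sin2t\cos2x,\qquad\beta_0=-\cos2t\sin2x,$$
and $\alpha_1,\beta_1$ are the even and odd parts in $x$ of a function $\rho$ to be chosen. Then $P$ and $Q$ are $O(\kappa)$, and
$$P+Q=\kappa(\rho_t+\rho_x+\Sigma)+o(\kappa),\qquad\Sigma=\tfrac12(\alpha_0A_t-\beta_0A_x)+A\,\partial_x\alpha_0.$$
Along the line $x=y+t$, with $d/dt=\partial_t+\partial_x$, we compute
$$\Sigma=\frac{d}{dt}\Big[\tfrac14\big(\sin(4t+2y)-\sin2y\big)A\Big]-\big(\cos2t+\tfrac35\cos2y\big)\cos\nu t.$$
Hence
$$\ell(y):=\int_0^{\pi/2}\Sigma(t,y+t)\,dt=\nu\sin\tfrac{\nu\pi}2\,\big(\tfrac16-\tfrac3{50}\cos2y\big)<0,$$
because $3<\nu<4$. Let $\rho$ solve $\rho_t+\rho_x=\frac2\pi\ell(x-t)-\Sigma$ with $\rho(0)=0$. Then $\rho(\pi/2)=0$, so $\alpha$ vanishes at $t=0$ and $t=\pi/2$. As $P$ is even and $Q$ is odd in $x$,
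$$P\pm Q=\tfrac2\pi\kappa\,\ell(\pm x-t)+o(\kappa).$$
We fix $\kappa<0$ so small that $P>|Q|/\sqrt a$ everywhere.

\emph{Step 3: finiteness.} The inequality $P>|Q|/\sqrt a$ survives, uniformly, if we replace $\alpha(t,x)$ by $\alpha(\pi t/2T,x)$ with $T$ in a small closed interval $I_0$ around $\pi/2$. Let $z$ have finite energy and $\psi(0)=\psi(T)=0$, with $T\in I_0$. Then $J(0)=J(T)=0$. Integrating \eqref{multiplier} and using well-posedness in $Z^0$ and $Z^1$, we find
\begin{equation}\label{compact}
\|p(0)\|_1\lesssim\|p(0)\|_0.
\end{equation}

Suppose there were such solutions $z^j$, with $\|p^j(0)\|_0=1$, for infinitely many distinct $T_j\in I_0$. By \eqref{compact}, after passing to a subsequence, $T_j\to T$ and $p^j(0)$ converges weakly in $H^1$ and strongly in $H^0$. The limit generates a nonzero solution $z$ of finite energy with $\psi(0)=\psi(T)=0$, and $p^j(T_j)\rightharpoonup p(T)$ in $H^1$. Conservation of $\omega(z^j,z)$ gives $(p^j(T_j),\psi(T_j))=0$. But $\psi(T_j)/(T_j-T)\to Gp(T)$ in $H^{-1}$, so $(Gp(T),p(T))=0$. Thus $z(T)=0$, a contradiction.

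So only finitely many $T\in I_0$ occur, and we take for $I$ an interval avoiding them. The last assertion follows from Theorem~\ref{dense}.
\end{proof}

Two questions remain open. We do not know the best class $\Curve^r$ in Theorem~\ref{dense}(a), only that every $r<0$ works and $r=1$ does not. Nor do we know whether, along every smooth nonconstant geodesic, the conjugate times of finite energy accumulate at $0$.

\section{The distance on the arc space}\label{distsection}

Let $\dist$ be the infimum of the lengths of piecewise $C^1$ paths in $\Arc^m$. In this section $\|\cdot\|$ is the norm of $L^2([-1,1],ds)$. The proof below is a one-dimensional convex integration; see Gromov~\cite{Gromov} for the general method.

\begin{theorem}\label{distance}
For $m\ge3$ and all $\gamma_0,\gamma_1\in\Arc^m$,
$$\dist(\gamma_0,\gamma_1)=\|\gamma_1-\gamma_0\|.$$
The infimum is never attained when $\gamma_0\ne\gamma_1$. The diameter of $\Arc^m$ is $\sqrt{8/3}$, and its metric completion is the set of odd $1$-Lipschitz curves.
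\end{theorem}

\begin{proof}
The inequality $\dist(\gamma_0,\gamma_1)\ge\|\gamma_1-\gamma_0\|$ is the triangle inequality. For the converse, let $h$ be smooth, with $h(r)=0$ for $r\le-1$ and $h(r)=1$ for $r\ge1$. Put
$$\tau(r,s)=\exp\big(i\theta_0(s)+ih(r)(\theta_1(s)-\theta_0(s))\big),\qquad X(r,s)=\int_0^s\tau_r(r,y)\,dy.$$
The angles $\theta_0,\theta_1$ lie in $H^1\subset L^2(ds)$, by Hardy's inequality, so $\sup_r|\tau_r|$ is integrable in $s$. Also $\int X(r)\,dr=\gamma_1-\gamma_0$.

For $0<\delta\le1$ and an integer $n$, the formula
$$\eta(t,s)=\int_0^s\tau\Big(\frac{t-\cos ny}{\delta},y\Big)dy,\qquad-2\le t\le2,$$
defines a smooth path in $\Arc^m$ from $\gamma_0$ to $\gamma_1$. Let $\varpi(t)=\pi^{-1}(1-t^2)^{-1/2}$ for $|t|<1$ and $\varpi(t)=0$ otherwise; this is the probability density of the values of the cosine. As $n\to\infty$, periodic averaging shows that $\eta_t$ converges pointwise and boundedly to $\int X(r,s)\varpi(t-\delta r)\,dr$. So the limit of the lengths is at most
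$$\|\gamma_1-\gamma_0\|+\int_{-1}^1\|X(r)\|\,\|\varpi(\cdot-\delta r)-\varpi\|_{L^1(\R)}\,dr.$$
The second term tends to zero with $\delta$, which proves the formula.

A minimizing path would have to follow the straight segment in $L^2$. But $(\gamma_0+\gamma_1)/2$ has unit speed only if $\gamma_0=\gamma_1$. Next, $|\gamma(s)|\le|s|$ gives $\|\gamma\|^2\le2/3$, and two opposite straight arcs realize the diameter.

Finally, the completion is the $L^2$ closure of $\Arc^m$, which consists of odd $1$-Lipschitz curves. Every such curve occurs. Indeed its derivative is a weak limit of even unit-length step functions, and these are $L^1$ limits of smooth even unit-length functions.
\end{proof}

In particular no segment of a nonconstant geodesic minimizes length, whatever its duration.

\appendix

\section{Higher dimensions}\label{appendix}

For curves in $\R^N$ there is no angle, so we work with $\tau=\eta_s$. If $m\ge4$ then $H^{m-1}$ is an algebra, and $\Arc^m$ is the submanifold $\{|\tau|=1\}$ of $H^{m-1}\otimes\R^N$. Norms and uniform continuity now refer to these ambient spaces.

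\begin{theorem}
Theorems~\ref{regularity}, \ref{dense} and \ref{distance} hold in $\R^N$ for all $N\ge3$ and $m\ge4$.
\end{theorem}

\begin{proof}
Equation \eqref{taueq} has the form \eqref{thetaeq}, with $\tau$ in place of $\theta$ and
$$D=L+|\nabla\tau|^2,\qquad a=D^{-1}|\tau_t|^2,\qquad f=2\nabla a\cdot\nabla\tau+(a|\nabla\tau|^2-|\tau_t|^2)\tau.$$
Since $H^{m-1}$ is an algebra which multiplies $H^{m-2}$, Lemma~\ref{tension} and Proposition~\ref{flow} remain valid. The constraint is preserved, because $\rho=|\tau|^2-1$ solves
$$\rho_{tt}=a\Delta\rho+2\nabla a\cdot\nabla\rho+2(a|\nabla\tau|^2-|\tau_t|^2)\rho$$
with zero data.

There is an $N\times(N-1)$ matrix $E_0\in H^m$ whose columns are orthonormal and normal to $\tau(0)$. To get one, take a smooth even frame normal to a uniform approximation of $\tau(0)$ by a polynomial in $s^2$, then project and orthonormalize. The proof of Theorem~\ref{regularity} now applies, with $e_j$ multiplied by a column of $E_0$.

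For Theorem~\ref{dense}, solve $E_t=-\tau\tau_t^{\top}E$ in $H^3$, with $E(0)=E_0$. This gives an orthonormal normal frame $E\in C^1(H^3)$. Put $v=E^\top\tau_t$, $k=E^\top\nabla\tau$ and $\Gamma=E^\top\nabla E$. Then $\Gamma_t=vk^\top-kv^\top\in C(H^3)$ and $\nabla E=E\Gamma-\tau k^\top$, so $E\in C(H^4)$. Write $\zeta=E\psi$ and $L^{-1}\zeta_t=b\tau+Ep$. With $Bp=\tau\cdot L(Ep)$ and $D_\perp p=E^\top L(Ep)$, the equations \eqref{bp} become
$$Db+Bp=-v\cdot\psi,\qquad\psi_t=D_\perp p+B^*b,\qquad p_t=-a\psi-vb.$$
This is \eqref{jacobi}, with $G=D_\perp-B^*D^{-1}B$, $K=-B^*D^{-1}v^\top$ and $V=vD^{-1}v^\top$.

The operators $B$, $B^*$ and $D_\perp-L$ are of first order, with leading coefficients in $H^3$ and the remaining ones in $H^2$. So they map $H^2$ to $H^1$, and $\mathcal{R}$ is bounded on $Z^2$. The form $(Gp,p)=\min_b\|b\tau+Ep\|_1^2$ is coercive on $H^1$ and $C^1$ in time, because $\tau,E\in C^1(H^3)$. Thus Lemma~\ref{linear} holds. The rest of Section~\ref{conjsection} is unchanged, except that each $\lambda_j$ has multiplicity $N-1$.

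For Theorem~\ref{distance}, let $\tau(r,\cdot)$ be the unit tangent along any smooth path in $\Arc^m$ from $\gamma_0$ to $\gamma_1$ which is stationary for $|r|\ge1$. Such a path exists: every arc can be joined to a nearby smooth one, a smooth tangent $\tau(s)$ is joined to a constant through $\tau(\lambda s)$ with $0\le\lambda\le1$, and $S^{N-1}$ is connected. The proof then proceeds as before.
\end{proof}

\end{document}
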